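# An explicit Böcherer formula for GSp(1,1) beyond Arakawa lifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murase and Narita related the Fourier coefficients of Arakawa lifts on $GSp(1,1)$ to central $L$-values. We prove a fully explicit formula of this kind for every Hecke eigenform in their spaces, whether or not it is a lift. It also covers every other discrete series at infinity and all tempered Maass forms of the same levels. We deduce a first-moment formula with super-exponentially small error, and positive central values for forms that are not lifts.

## 1. Introduction

### 1.1 Previous results

Murase and Narita [MN, Theorems 2.8, 2.11] express the square norm of a Bessel period of an Arakawa lift in $\mathcal S_\kappa^D$ through a central value of degree eight. They deduce that some lift has a positive central value when $d_B=2$, $E=\mathbb Q(i)$ and the character is unramified. Narita [Na] obtained further formulas and non-vanishing results, again for theta lifts. These lifts span only $O(\kappa^2)$ dimensions, whereas $\dim\mathcal S_\kappa^D\asymp\kappa^3$.

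The strongest general result is the refined Gross–Prasad formula, conjectured by Liu [Liu] and proved by Furusawa and Morimoto [FM]. It assumes temperedness and contains unevaluated local integrals. These were computed for unramified data in [Liu], and for several vectors of squarefree level in [DPSS, HY], with applications to holomorphic forms. For spherical vectors and ramified characters, Comtat, Marzec-Ballesteros and Saha [CMS] proved an upper bound and asked for the exact value.

We evaluate all the local integrals needed on $GSp(1,1)$, including the one in [CMS]. We also prove temperedness whenever the archimedean component is a discrete series.

### 1.2 Notation

Let $B$ be a definite quaternion algebra over $\mathbb Q$, with discriminant $d_B$, reduced norm $\mathrm{Nr}$ and maximal order $\mathfrak O$. A superscript $-$ denotes the trace-zero part, and $|x|^2=\mathrm{Nr}(x)$ on $B_\infty$. Let $G=GSp(1,1)$ be the similitude group of the hermitian form $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and let $\bar G$ be $G$ modulo its centre. Embed $B^\times$ by $b\mapsto b1_2$, and put
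$$n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}\ (x\in B^-),\qquad a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad N=\{n(x)\},\qquad P=\{n(x)a(y)b\}.$$

Fix $D\mid d_B$. Let $\mathfrak a_p$ be the maximal ideal $\mathfrak P_p$ of $\mathfrak O_p$ if $p\mid d_B/D$, and $\mathfrak O_p$ otherwise. Let $K_p$ be the stabilizer of $\mathfrak O_p\oplus\mathfrak a_p^{-1}$. Let $K_\infty$ consist of the matrices $k=\left(\begin{smallmatrix}k_1&k_2\\k_2&k_1\end{smallmatrix}\right)$ with $|k_1\pm k_2|=1$. For even $\kappa\ge0$ put $\tau_\kappa(k)=\sigma_\kappa(k_1+k_2)$, where $(\sigma_\kappa,V_\kappa)$ is the $\kappa$-th symmetric power. Define the height, locally and adelically, by $H(n(x)a(y)bk)=|y|$.

An **eigenform** is a non-zero cusp form $F:\bar G(\mathbb Q)\backslash\bar G(\mathbb A)\to V_\kappa$ that is right invariant under all $K_p$, satisfies $F(gk)=\tau_\kappa(k)^{-1}F(g)$ for $k\in K_\infty$, and generates an irreducible representation $\Pi$. We put $\langle F,F\rangle=\int\|F\|^2dg$, with the Tamagawa measure. For $p\mid d_B$, a prime element of $B_p$ acts on $F$ by a sign $\epsilon_p$.

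The component $\Pi_\infty$ is a subquotient of a representation normalized-induced from $a(y)b\mapsto\mathrm{sgn}(y)^j|y|^\nu\sigma_\kappa(b/|b|)$. Up to $\nu\mapsto-\nu$, it is tempered in exactly two cases [Di]:

- $\nu\in i\mathbb R$, the principal series;
- $\nu\in\{\frac12,\frac32,\dots,\frac{\kappa-1}2\}$, the discrete series with parameter $(\frac{\kappa+1}2,\nu)$.

Every tempered representation of $\bar G(\mathbb R)$ arises for some $\kappa$. The space $\mathcal S_\kappa^D$ of [MN] is the case $\nu=\frac{\kappa-1}2$, $\kappa>4$. Its Hecke eigenforms are eigenforms in our sense, because the prescribed $K_v$-types have multiplicity one.

Let $0\ne\xi\in B^-$ and $E=\mathbb Q(\xi)$, with discriminant $d_E$ and quadratic character $\eta$. Let $T$ be the torus $E^\times/\mathbb Q^\times$, and let $\chi$ be a character of $[T]=T(\mathbb Q)\backslash T(\mathbb A)$. With probability measures and the standard additive character $\psi$, put
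$$F_\xi(g)=\int_{[B^-]}F(n(x)g)\psi(-\mathrm{tr}\,\xi x)\,dx,\qquad F^\chi_\xi(g)=\int_{[T]}F_\xi(tg)\chi(t)^{-1}dt .$$

Define $m\in\mathbb Z$ by $\chi_\infty(\cos\theta-\sin\theta\,\xi/|\xi|)=e^{2im\theta}$. Let $c_p$ be the least $c$ such that $\chi_p$ is trivial on the units of $\mathcal O_c=\mathbb Z_p+p^c\mathcal O_{E_p}$. Put $\mathfrak c=\prod p^{c_p}$ and $\Delta=\mathfrak c\sqrt{|d_E|}$. Call $\chi$ **compatible** if $|m|\le\kappa/2$ and $\chi_p(t)=\epsilon_p^{\mathrm{ord}_p\mathrm{Nr}(t)}$ for all $p\mid d_B$.

A **test element** is an element $g=a(\lambda)b\in G(\mathbb A_f)$ such that $\xi'=\lambda b^{-1}\xi b$ has two properties:

- for all $p$, $\xi'_p$ is primitive in the trace dual of $\mathfrak a_p^-$;
- for $p\nmid d_B$, the order $\mathbb Q_p[\xi_p']\cap\mathfrak O_p$ has conductor $p^{c_p}$.

Test elements exist: choose $b$ first, then $\lambda$. The element $g_{0,f}$ of [MN] is one.

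All $L$-functions are finite parts, and $L^{(\mathfrak c)}$ omits the primes dividing $\mathfrak c$. We write $L(s,\Pi\times\chi)$ for the degree eight $L$-function, and $\ell(\Pi)\in\{1,2\}$ for the number of cuspidal summands of the transfer of $\Pi$ to $GL_4$.

Let $p\mid d_B$ and let $\Pi_p$ be tempered. Write $[u]$ for the unramified character with value $u$ at $p$, and $S_d$ for the $d$-dimensional irreducible representation of $SL_2$. By §4, the parameter of $\Pi_p$ is either $[\epsilon_p]\otimes([u_p]\oplus[u_p^{-1}]\oplus S_2)$ with $|u_p|=1$ (*principal*), or $S_2\oplus[-1]S_2$ (*discrete*, only if $p\mid D$). Let $r_p$ be the ramification index of $p$ in $E$, put $t_p=(1-p^{-1})(1+p^{-2})$, and define $\beta_p$ by the following table.

| | $p$ inert in $E$ | $p$ ramified in $E$ |
|---|---|---|
| $p\nmid D$ | $1-p^{-2}$ | $1-p^{-2}$ |
| $p\mid D$, principal | $t_p\lvert1+u_pp^{1/2}\rvert^2$ | $t_p\lvert1+u_pp^{-1/2}\rvert^{-2}$ |
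| $p\mid D$, discrete | $0$ | $t_p$ |

Finally, with $W_{m,\nu}$ the Whittaker function, put
$$A(F,\chi)=\frac{L(\frac12,\Pi\times\chi)}{2^{\ell(\Pi)}L(1,\Pi,\mathrm{Ad})}\prod_{p\mid d_B}\beta_p,\qquad
\Omega_m(Y)=\frac{W_{m,\nu}(Y)^2}{\big((\frac{\kappa+1}2)^2-\nu^2\big)\Gamma(\frac12+m+\nu)\Gamma(\frac12+m-\nu)}.$$

### 1.3 New results

**Theorem A.** *Let $F$ be an eigenform with $\Pi$ tempered. Let $g=a(\lambda)b$ be a test element and let $y>0$ be real. If $\chi$ is not compatible, then $F_\xi^\chi(g\,a(y))=0$. Otherwise*
$$\boxed{\;\frac{\|F_\xi^\chi(g\,a(y))\|^2}{\langle F,F\rangle}
=\frac{\pi^8\,D\,|\lambda|_{\mathbb A}^3\prod_{p\mid d_B}r_p}{270\,d_B^2\,(\kappa+1)\,|\xi|\,\Delta\,L^{(\mathfrak c)}(1,\eta)^2}\;y^2\,\Omega_m(8\pi|\xi|y)\;A(F,\chi).\;}$$

On $\mathcal S^D_\kappa$ one has $\Omega_{\kappa/2}(Y)=Y^\kappa e^{-Y}/\kappa!$, and the other $\Omega_m$ vanish.

**Theorem B.** *If $F$ is an eigenform and $\Pi_\infty$ is a discrete series, then $\Pi$ is tempered at every place. In particular, Theorem A holds for every Hecke eigenform in $\mathcal S_\kappa^D$.*

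Put $\mathfrak m=\prod_{p\mid D}\frac{(p-1)(p^2+1)}2\prod_{p\mid d_B/D}\frac{p^2-1}2$.

**Theorem C.** *Let $\kappa>4$, $m=\kappa/2$ and $(\mathfrak c,d_B)=1$. Fix signs $(\epsilon_p)$ compatible with $\chi$. Let $\mathcal B$ be an orthogonal Hecke eigenbasis of the subspace of $\mathcal S_\kappa^D$ with these signs.*

*(i) There is a constant $C=C(B)$ such that, for $\kappa\ge C\Delta$,*
$$\sum_{F\in\mathcal B}A(F,\chi)=\frac{\mathfrak m\,(\kappa^3-\kappa)}{32\pi^6}\,L^{(\mathfrak c)}(1,\eta)\Big(1+O_B\big((C\Delta/\kappa)^\kappa\big)\Big).$$

*(ii) Fix $B$, $D$, $E$ and $\mathfrak c$. For large $\kappa$, there are $\gg\kappa^{1/2}/\log\kappa$ forms $F\in\mathcal B$ with cuspidal transfer to $GL_4$, with $F_\xi^\chi\ne0$, and with $L(\frac12,\Pi\times\chi)>0$. None of them is an Arakawa lift.*

**Inputs and scope.** The global input to Theorem A is [FM]. Theorems B and C also use the endoscopic classification [Ar, Is]. Its formerly outstanding ingredients are supplied by the preprints [AGIKMS, HD]. When $\Pi_\infty$ is a principal series, temperedness remains a hypothesis.

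**Comparison with [MN].** They normalize by the norms of the two lifted forms instead of $\langle F,F\rangle$. This changes only a factor independent of $(\xi,\chi)$. For $D=\mathfrak c=\lambda=1$, the constant printed in the arXiv version of their Theorem 2.8 has an extra factor $|d_E|^{3/2}$ relative to ours. We do not use that constant. Our exponent is the one that gives the expected dependence on $E$ in Theorem C(i).

## 2. Reduction to local integrals

Give $B_\infty^-$ the Euclidean measure, and give volume one to $\mathfrak a_p^-$, $\mathcal O_{E_p}^\times/\mathbb Z_p^\times$ and $T(\mathbb R)$.

The lattice $\mathfrak O$ has covolume $d_B/4$, and its real parts form $\frac12\mathbb Z$. So $\mathfrak O^-$ has covolume $d_B/2$. Also $[\mathfrak O_p^-:\mathfrak P_p^-]=p$. The volume of $[T]$ is $2h_E/w_E$, while its Tamagawa volume is $2$. Hence the Tamagawa measures on $N$ and $T$ are the product measures multiplied by
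$$C_N=\frac{2D}{d_B^2},\qquad C_T=\frac{w_E}{h_E}=\frac{2\pi}{\sqrt{|d_E|}\,L(1,\eta)}.$$

For a unit vector $f\in\Pi_v$ put
$$\alpha_v(f)=\int_{T_v}\int_{B_v^-}\langle\Pi_v(n(x)t)f,f\rangle\,\psi(-\mathrm{tr}\,\xi x)\chi_v(t)^{-1}\,dx\,dt,$$
$$\alpha_p^\natural=\Lambda_p\alpha_p,\qquad \Lambda_p=\frac{L_p(1,\Pi,\mathrm{Ad})L_p(1,\eta)}{\zeta_p(2)\zeta_p(4)L_p(\frac12,\Pi\times\chi)}.$$
In our normalization, [FM, Theorem 1.2] says that for tempered cuspidal $\Pi$ and a pure tensor $\phi\in\Pi$,
$$\frac{|\phi^\chi_\xi(1)|^2}{\langle\phi,\phi\rangle}=\frac{C_TC_N}{4\cdot2^{\ell(\Pi)}}\,\frac{\zeta(2)\zeta(4)L(\frac12,\Pi\times\chi)}{L(1,\Pi,\mathrm{Ad})L(1,\eta)}\;\alpha_\infty\prod_p\alpha_p^\natural.\tag{1}$$
The local terms are evaluated at $\phi_v/\|\phi_v\|$. The factor $4$ comes from our probability measure on $[T]$.

The $x$-integral is regularized. At $p$ it is the limit of the integrals over $p^{-k}\mathfrak a_p^-$. At $\infty$ one integrates over $\xi^\perp$ and takes a distributional Fourier transform in the remaining variable.

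The Fourier transform of a unitary matrix coefficient on $B_v^-$ is a finite measure. If it is a continuous function near $\xi$, both regularizations return its value at $\xi$. This follows from Parseval's formula, with the cut-off $1_{p^{-k}\mathfrak a_p^-}$ or a Gaussian cut-off on $\xi^\perp$.

We use two further facts.

**Translation.** A change of variables shows that $\alpha_v(\Pi_v(a(y)b)f)$ equals $|y|_v^3$ times the integral $\alpha_v(f)$ formed with $yb^{-1}\xi b$ in place of $\xi$. In §§3–4 we may therefore assume that $1$ is a test element.

**Induced representations.** A representation unitarily induced from $P_v$ has the inner product $\gamma_v^{-1}\int\langle f(wn(x)),f'(wn(x))\rangle dx$. We choose $\gamma_v$ so that our distinguished vector has norm one. Let
$$J_f(\zeta)=\int f(wn(x))\psi(-\mathrm{tr}\,\zeta x)\,dx$$
in the $L^2$ sense. The group $N_v$ acts by translation in $x$. So by Plancherel's theorem,
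$$\text{the Fourier transform of }\langle\Pi_v(n(x))f,f'\rangle\text{ is }\gamma_v^{-1}\langle J_f(\zeta),J_{f'}(\zeta)\rangle.\tag{2}$$
A related use of Jacquet integrals appears in [HY].

## 3. Primes not dividing $d_B$

**Proposition 1.** *Let $c=c_p$. For the spherical vector, $\alpha_p^\natural=1$ if $c=0$, and $\alpha_p^\natural=p^{-c}L_p(1,\eta)^2$ if $c>0$.*

The case $c=0$ is known [Liu, DPSS]. For $c>0$, translation shows that the integral bounded by $O((c+1)^6p^{-4c})$ in [CMS] equals
$$p^{-4c}\,\zeta_p(2)\zeta_p(4)L_p(1,\eta)/L_p(1,\Pi,\mathrm{Ad}).$$

*Proof.* Identify $\mathfrak O_p$ with $M_2(\mathbb Z_p)$. The representation $\Pi_p$ is induced from $\mu\otimes\pi_0$, where $\mu=[z]$ with $|z|=1$, and $\pi_0$ is a tempered unramified representation of $PGL_2(\mathbb Q_p)$. Let $v_0\in\pi_0$ be a unit spherical vector. The spherical vector of $\Pi_p$ is
$$f(n(x)a(y)bk)=\mu(y)|y|^{3/2}\pi_0(b)v_0.$$
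The big cell contains $p^3$ of the $(p+1)(p^2+1)$ points of $(P\backslash G)(\mathbb F_p)$. Hence $\gamma_p=(1+p^{-1})(1+p^{-2})=\zeta_p(1)/\zeta_p(4)$.

*Step 1: the Jacquet integral.* Let $L_0=\mathbb Z_p^2$. For a lattice $L=bL_0$ put $[L]=\pi_0(b)v_0$. For $L\supset L_0$ let $l(L)$ be the length of $L/L_0$. The bottom row of $wn(x)$ is $(1,x)$, so
$$f(wn(x))=X^{l(L_x)}[L_x],\qquad L_x=L_0+xL_0,\quad X=zp^{-3/2}.$$
We sum over overlattices, as in the theory of Siegel series. The Hecke series of $\pi_0$ gives $\sum_{L\supset L_x}X^{l(L)-l(L_x)}[L]=Z\,[L_x]$, where $Z=L(1,\mu\otimes\pi_0)$. Therefore
$$Z f(wn(x))=\sum_{L\supset L_0}X^{l(L)}[L]\,1_{N_L}(x),\qquad N_L=\{x\in B_p^-:xL_0\subset L\}.$$
The series converges locally uniformly, so its Fourier transform can be taken termwise as a distribution.

Choose a basis of $L_0$ in which $L=p^{-r}\mathbb Z_p\oplus p^{-s}\mathbb Z_p$ with $r\ge s\ge0$. Write
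$$x=\begin{pmatrix}x_1&x_2\\x_3&-x_1\end{pmatrix},\qquad \xi=\begin{pmatrix}\xi_1/2&\xi_3\\\xi_2&-\xi_1/2\end{pmatrix},\qquad \mathrm{tr}\,\xi x=\sum\xi_ix_i.$$
The vector $(\xi_i)$ is primitive, and $\mathcal O_c=\mathbb Z_p[\xi+\xi_1/2]$. The lattice $N_L$ is given by $x_1,x_3\in p^{-s}\mathbb Z_p$ and $x_2\in p^{-r}\mathbb Z_p$.

Thus $\xi$ lies in the dual of $N_L$ exactly when $s=0$ and $p^r\mid\xi_2$. Equivalently, $L/L_0$ is cyclic and $L$ is $\mathcal O_c$-stable. In that case $N_L$ has volume $p^{l(L)}$. Every overlattice is uniquely $p^{-j}$ times one with cyclic quotient, so
$$J_f(\xi)=\frac{1-z^2/p}{Z}\,S,\qquad S=\sum_{L\supset L_0,\ \mathcal O_cL=L}(zp^{-1/2})^{l(L)}[L].\tag{3}$$
A stable $L$ lies between $p^c\mathcal O_0L$ and $\mathcal O_0L$, so there are $O_{p,c}(k+1)$ terms with $l(L)=k$. Hence (3) converges absolutely, uniformly for nearby $\xi$, and $J_f$ is continuous at $\xi$.

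*Step 2: the torus integral.* Put $\mathcal P(v,v')=\int_{T_p}\langle\pi_0(t)v,v'\rangle\chi_p(t)^{-1}dt$, which converges absolutely. Since $J_{\Pi(t)f}(\xi)=\pi_0(t)J_f(\xi)$, formula (2) gives
$$\alpha_p=\gamma_p^{-1}\mathcal P(J_f(\xi),J_f(\xi)).$$
The lattices in (3) lie in finitely many $E_p^\times$-orbits, so we may integrate termwise.

If $c>0$ and $L$ is $\mathcal O_{c-1}$-stable, then $\mathcal P([L],\cdot)=0$, because $\chi_p$ is non-trivial on $\mathcal O_{c-1}^\times$. The remaining lattices have multiplier ring $\mathcal O_c$. They are the lattices $t^{-1}L_0$ with $t\in(\mathcal O_c\cap E_p^\times)/\mathcal O_c^\times$. Hence
$$\mathcal P(S,S)=|\Sigma|^2\,\mathcal P(v_0,v_0),\qquad \Sigma=\sum_t\chi_p(t)^{-1}(zp^{-1/2})^{\mathrm{ord}_p\mathrm{Nr}(t)}.$$

If $c=0$, then $\Sigma=L(\frac12,\chi_p^{-1}\cdot\mu\circ\mathrm{Nr})$. If $c>0$, the non-units of $\mathcal O_c$ form the set $p\mathcal O_{c-1}$. This set is $\mathcal O_{c-1}^\times$-stable, so it contributes zero. Then $\Sigma=1$, which is again the same $L$-factor. In both cases
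$$L_p(\tfrac12,\Pi\times\chi)=|\Sigma|^2L(\tfrac12,\pi_0\times\chi_p),\qquad L_p(1,\Pi,\mathrm{Ad})=\frac{\zeta_p(1)|Z|^2L(1,\pi_0,\mathrm{Ad})}{|1-z^2/p|^2}.$$
Substituting,
$$\alpha_p^\natural=\frac{L(1,\pi_0,\mathrm{Ad})L_p(1,\eta)}{\zeta_p(2)L(\frac12,\pi_0\times\chi_p)}\,\mathcal P(v_0,v_0).$$
This is Waldspurger's normalized toric integral for $GL_2$. By [MN, Proposition 3.3] it equals $1$ for $c=0$ and $p^{-c}L_p(1,\eta)^2$ for $c>0$. ∎

## 4. Primes dividing $d_B$

**Proposition 2.** *For the $K_p$-fixed vector and compatible $\chi$, we have $\alpha_p^\natural=r_p\beta_p$.*

The case $p\nmid D$ is related to the new-vector calculations of [HY].

*Proof.* Write $\mathfrak O_p=\mathfrak o\oplus\mathfrak o\varpi$, where $\mathfrak o$ is the unramified quadratic ring and $\varpi^2=p$. Let $\delta\in\mathfrak o^\times$ have trace zero. Put $e=0$ if $p\mid D$ and $e=1$ otherwise. Put $N_k=(\mathfrak P^{e-k})^-$. Then
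$$N_0=\mathfrak a_p^-,\qquad N_{k+2}=p^{-1}N_k,\qquad q:=[N_1:N_0]=p^{2-e}.$$

The duals of $\mathfrak O_p^-$ and $(\mathfrak P^{-1})^-$ are $M=\frac12\mathbb Z_p\delta+\mathfrak o\varpi^{-1}$ and $M'=\frac12\mathbb Z_p\delta+\mathfrak o\varpi$. We have
$$4(\tfrac a2\delta+b\varpi^{\pm1})^2=a^2\delta^2+4p^{\pm1}\mathrm{Nr}(b).$$
So elements of $M\setminus M'$ generate ramified fields, and elements of $M'\setminus pM$ generate the unramified field. (For $p=2$ the displayed number is $2$ or $3$ mod $4$ in the first case, and $5$ mod $8$ in the second.)

A primitive $\xi$ lies in $N_0^\perp\setminus N_2^\perp$. Put $j=1$ if $\xi\in N_1^\perp$ and $j=0$ otherwise. By the above, $j=1$ exactly when $e=0$ and $p$ is inert, or $e=1$ and $p$ is ramified.

After twisting by $[\epsilon_p]$ composed with the similitude, our vector is fixed by $B_p^\times K_p$. Its matrix coefficient $\Phi$ is then the spherical function attached to $H^{3/2+s}$ for some $u=p^{-s}$ [Mac].

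From the bottom row, $H(wn(x))=1/\max(p^{-e},|\mathrm{Nr}\,x|_p)$. This equals $p^{e-k}$ when $k\ge0$ is minimal with $x\in N_k$. Up to a scalar, the induced vector is therefore
$$f(wn(x))=(1-X)\sum_{k\ge0}X^k1_{N_k}(x),\qquad X=up^{-3/2}.$$
For $|u|=1$ this gives $\gamma_p=1+qp^{-3}$ and $J_f(\xi)=(1-X)(1+qX)^j$. By (2),
$$\widehat\Phi(\xi)=\frac1{1+qp^{-3}}\prod_\pm(1-u^{\pm1}p^{-3/2})(1+qu^{\pm1}p^{-3/2})^j.\tag{4}$$
The right side is constant on $\xi+N_2^\perp$. So it equals the integral over $N_k$ for every $k\ge2$. That integral is a Laurent polynomial in $u$, so (4) holds for all $u\in\mathbb C^\times$.

For $|u|<1$ the $c$-function is proportional to $\int f(wn(x))dx=(1-X)(1+qX)/(1-u^2)$. By Macdonald's formula it must vanish if $\Phi$ is tempered. This forces $e=0$ and $u=-p^{-1/2}$. So the tempered cases are $|u|=1$ and this discrete series. Their parameters [GT] are those listed in §1.2.

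For $|u|=1$, these parameters give
$$L_p(1,\Pi,\mathrm{Ad})^{-1}=(1-p^{-1})(1-p^{-2})\,|1-u^2/p|^2\,|1-X|^2,$$
$$L_p(\tfrac12,\Pi\times\chi)^{-1}=\begin{cases}(1-p^{-2})\,|1-u^2/p|^2&p\text{ inert},\\(1-p^{-1})\,|1-up^{-1/2}|^2&p\text{ ramified}.\end{cases}$$
Hence $\Lambda_p=(1-p^{-4})|1-X|^{-2}$ if $p$ is inert. If $p$ is ramified, there is an additional factor $|1+up^{-1/2}|^{-2}$.

In the discrete case, (4) is $0$ for inert $p$ and $1+p^{-2}$ for ramified $p$. For ramified $p$ we have
$$L_p(1,\Pi,\mathrm{Ad})^{-1}=(1-p^{-2})^2(1+p^{-2})(1+p^{-1}),\qquad L_p(\tfrac12,\Pi\times\chi)^{-1}=1-p^{-2},$$
so $\Lambda_p=1-p^{-1}$.

In every case $\Lambda_p\widehat\Phi(\xi)=\beta_p$. Finally, $T_p$ has volume $r_p$ and acts on our vector by $\chi_p$, so $\alpha_p=r_p\widehat\Phi(\xi)$. ∎

## 5. The real place, and proof of Theorem A

For $0\ne\zeta\in B_\infty^-$, let $P_m(\zeta)$ be the orthogonal projection of $V_\kappa$ onto the line on which $\cos\theta-\sin\theta\,\zeta/|\zeta|$ acts by $e^{2im\theta}$. Let $v\mapsto f_v$ be an isometric embedding of $\tau_\kappa$ in $\Pi_\infty$.

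**Proposition 3.** *Let $\Pi_\infty$ be tempered. On $\zeta\neq0$, the Fourier transform of $\langle\Pi_\infty(n(x))f_v,f_{v'}\rangle$ is*
$$\frac{2\pi}{|\zeta|}\sum_{|m|\le\kappa/2}\Omega_m(8\pi|\zeta|)\,(P_m(\zeta)v,v').$$

*Proof.* For $g$ of similitude one, let $j(g)$ be the sum of the entries of its bottom row. Then $j(gk)=j(g)(k_1+k_2)$ and $H(g)=|j(g)|^{-2}$. So in the induced representation
$$f_v(g)=|j(g)|^{-2s}\sigma_\kappa(j(g))v,\qquad s=\tfrac{\kappa+3}2+\nu.$$
We have $j(wn(x))=1+x$. For imaginary $\nu$, this gives $\gamma_\infty=\int(1+|x|^2)^{-3}dx=\pi^2/4$.

First let $\mathrm{Re}\,\nu>0$ be small. Choose quaternion units with $\mathbf i=-\zeta/|\zeta|$, and write $1+x=z+z'\mathbf j$ with $z=1+ix_1$ and $z'\in\mathbb C$. Then $\psi(-\mathrm{tr}\,\zeta x)=e^{-itx_1}$ with $t=4\pi|\zeta|$.

By rotation in $z'$, the operator $v\mapsto J_{f_v}(\zeta)$ is diagonal in the weight basis. Put $k_\pm=\kappa/2\pm m$. The diagonal entry of $\sigma_\kappa(1+x)$ of weight $m$ is
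$$\sum_l\binom{k_+}l\binom{k_-}l z^{k_+-l}\,\bar z^{\,k_--l}(-|z'|^2)^l .$$
We use
$$\int_{\mathbb C}|z'|^{2l}(|z|^2+|z'|^2)^{-s}dz'=\pi|z|^{2(l+1-s)}\,\frac{l!\,\Gamma(s-l-1)}{\Gamma(s)}.$$
The integral over $z'$ then equals
$$\frac{\pi\,\Theta}{s-1}\,z^{m-\frac12-\nu}\,\bar z^{\,-m-\frac12-\nu},\qquad
\Theta=\sum_l\frac{(-k_+)_l(-k_-)_l}{l!\,(2-s)_l}=(-1)^{k_-}\frac{(\frac12+m-\nu)_{k_-}}{(\frac12+m+\nu)_{k_-}},$$
by the Chu–Vandermonde identity. The remaining integral is classical [GR, 3.384.9]:
$$\int_{\mathbb R}(1+ix)^{m-\frac12-\nu}(1-ix)^{-m-\frac12-\nu}e^{-itx}dx=\frac{\pi\,(t/2)^{\nu-\frac12}\,W_{m,\nu}(2t)}{\Gamma(\frac12+m+\nu)}.$$

By continuity in $L^2$, the resulting formula for $J_{f_v}$ holds for $\nu\in i\mathbb R$. There $|\Theta|=1$ and $W_{m,\nu}$ is real. The squared modulus of the $m$-th eigenvalue, divided by $\gamma_\infty$, is therefore $8\pi^2t^{-1}\Omega_m(2t)$. By (2), this proves the proposition for imaginary $\nu$.

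For general $\nu$, the $\tau_\kappa$-matrix coefficient of the induced representation is an integral over $K_\infty$. It is entire in $\nu$ and has polynomial growth in $x$, locally uniformly in $\nu$. Pair both sides of the asserted identity with a test function in $C_c^\infty(B_\infty^-\setminus0)$. Analytic continuation then gives the identity for all $\nu\ne\pm\frac{\kappa+1}2$. Since $\tau_\kappa$ has multiplicity one, this matrix coefficient is that of the subquotient containing $\tau_\kappa$. This covers the discrete series. ∎

**Proof of Theorem A.** The torus $T(\mathbb R)$ commutes with $g\,a(y)$ and acts on $F$ through $\tau_\kappa$. For $p\mid d_B$, the group $g_p^{-1}T_pg_p$ acts on $F$ by $\epsilon_p^{\mathrm{ord}_p\mathrm{Nr}}$. This gives the vanishing for incompatible $\chi$.

Otherwise, take an orthonormal weight basis of $V_\kappa$. Only the coordinate $\phi_F$ of $F$ on which $T(\mathbb R)$ acts by $\chi_\infty$ contributes to $F^\chi_\xi(g\,a(y))$. By Schur orthogonality, $\langle F,F\rangle=(\kappa+1)\langle\phi_F,\phi_F\rangle$.

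Apply (1) to $\Pi(g\,a(y))\phi_F$. Translation and Propositions 1–3 give
$$\alpha_\infty=\frac{2\pi y^2}{|\xi|}\,\Omega_m(8\pi|\xi|y),\qquad
\prod_p\alpha_p^\natural=\frac{|\lambda|_{\mathbb A}^3}{\mathfrak c}\prod_{p\mid\mathfrak c}L_p(1,\eta)^2\prod_{p\mid d_B}r_p\beta_p.\tag{5}$$
Inserting $C_T$, $C_N$ and $\zeta(2)\zeta(4)=\pi^6/540$ gives the formula. ∎

## 6. Proof of Theorem B

By [Is], $\Pi$ has a four-dimensional symplectic Arthur parameter $\Psi=\boxplus\,\mu_i\boxtimes S_{d_i}$, which determines almost all its Satake parameters. If all $d_i=1$, then $\Pi$ has multiplicity one and every $\Pi_v$ has the $L$-parameter of $\boxplus\mu_{i,v}$.

Suppose all $d_i=1$. Since $\Pi_\infty$ is a discrete series, each $\mu_i$ is self-dual and regular algebraic. Such a representation is tempered everywhere, by [Ca, Theorem 1.2] applied to a cuspidal imaginary quadratic base change. So $\Pi$ is tempered.

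It remains to exclude $d_i>1$. We compare local and global Fourier spectra, following an idea of Howe [Ho]. We use three facts from [RS, Theorem 6.2.2] about irreducible unramified representations of $PGSp_4(\mathbb Q_p)$.

(a) If the Satake parameter contains both $\epsilon p^{1/2}$ and $\epsilon p^{-1/2}$ for a sign $\epsilon$, then every Bessel character satisfies $\chi_p^2=1$.

(b) If the Satake parameter is $\{z^{\pm1}p^{\pm1/2}\}$, there is no Bessel functional with $E_p$ a field.

(c) If the representation is infinite-dimensional, it has a Bessel functional with $E_p$ split or unramified.

No $\Pi_p$ is one-dimensional, since otherwise all Fourier coefficients of $F$ would vanish. A parameter with some $d_i>1$ falls into one of two cases.

*Case 1: $\Psi$ contains $\omega\boxtimes S_2$ or $\omega\boxtimes S_4$, where $\omega$ is a character with $\omega^2=1$.*

By (a), $F^\chi_\xi\ne0$ implies $\chi^2=1$, and hence $m=0$. Thus $F_\xi(g)=P_0(\xi)F_\xi(g)$ for all $\xi$ and all $g\in G(\mathbb A_f)$.

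Choose $0\ne\varrho\in C_c^\infty(B_\infty^-\setminus0)$. Let $h$ be the $\mathrm{End}(V_\kappa)$-valued Schwartz function with
$$\int h(x)\psi(\mathrm{tr}\,\zeta x)\,dx=\varrho(\zeta)(1-P_0(\zeta)).$$
By the Fourier expansion, $F^h(g)=\int h(x)F(gn(x))dx$ vanishes on $G(\mathbb Q)G(\mathbb A_f)$. This set is dense in $G(\mathbb A)$, so $F^h=0$.

On the other hand, Proposition 3 shows that $\langle F^h,F^h\rangle$ is a positive multiple of
$$\int|\varrho(\zeta)|^2\,|\zeta|^{-1}\sum_{m\ne0}\Omega_m(8\pi|\zeta|)\,d\zeta .$$
All terms are non-negative, and the term $m=\kappa/2\ge1$ is positive. This is a contradiction.

*Case 2: $\Psi=\mu\boxtimes S_2$, with $\mu$ two-dimensional and orthogonal.*

Let $\omega$ be the central character of $\mu$, so $\omega^2=1$. Suppose that $\phi_\xi\ne0$ for some $\phi\in\Pi$. By (b), almost every $p$ with $\omega(p)=1$ splits in $\mathbb Q(\xi)$. So $\omega$ is the character of $\mathbb Q(\xi)$, and all such $\xi$ generate one field $E_0$ up to isomorphism.

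Let $p$ ramify in $E_0$. We claim that $\Pi_p$ has a non-zero $(N_p,\psi(\mathrm{tr}\,\zeta\,\cdot))$-equivariant functional for some invertible $\zeta\in B_p^-$ with $\mathbb Q_p[\zeta]\not\cong E_{0,p}$.

For $p\nmid d_B$ this is (c). For $p\mid d_B$ we have $u\ne p^{\pm3/2}$, because $\Pi_p$ is not a character. So (4) is non-zero whenever $j=0$. If $e=1$, such $\zeta$ generate the unramified field. If $e=0$, they include all $b\varpi^{-1}$ with $b\in\mathfrak o^\times$, and these generate at least two different fields. The claim follows.

Choose $\phi\in\Pi$ not killed by this functional. Then
$$\phi'=\int_{N'}\Pi(n(x))\phi\;\psi(-\mathrm{tr}\,\zeta x)\,dx$$
is non-zero for every lattice $N'\subset B_p^-$. The variety $G$ is rational, so $G(\mathbb Q)$ is dense in $G(\mathbb Q_p)$. Hence $\phi'(g)\ne0$ for some $g$ with $g_p=1$.

The Fourier expansion now gives a rational $\xi\in\zeta+N'^\perp$ with $\phi_\xi\ne0$. For large $N'$ we have $\mathbb Q_p[\xi]\cong\mathbb Q_p[\zeta]\not\cong E_{0,p}$, a contradiction. ∎

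## 7. Proof of Theorem C

Scale $\xi$ by a positive rational number so that some $b\in B^\times(\mathbb A_f)$ is a test element. By §§3–4, $|\xi|\asymp_B\Delta$.

Let $U_p\subset\bar G(\mathbb Q_p)$ be the image of $K_p$ if $p\nmid d_B$, and of $B_p^\times K_p$ if $p\mid d_B$. The signs define a character $\epsilon$ of $U=\prod U_p$.

### 7.1 A volume

Give $\bar G(\mathbb R)^\circ$ the measure $y^{-4}dx\,dy\,dk$, with $dk$ a probability measure. Let $V$ be the volume of $U$ for which the product measure is the Tamagawa measure.

On the big cell $PwN$, an invariant gauge form on $\bar G$ is the product of $y^{-3}dx\,(dy/y)\,db$ and the form on $N$. Therefore
$$V=C_N^2\,V_B\int_{B_\infty^-}H(wn(x))^3dx\ \prod_p\Big((1-p^{-1})\int_{B_p^-}H(wn(x))^3dx\Big).$$
Here $V_B=24\prod_{p\mid d_B}\frac2{p-1}$ is the Tamagawa volume of the maximal compact subgroup of $PB^\times(\mathbb A)$, by Eichler's mass formula.

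The integrals were computed in §§3–5. They are $\pi^2/4$ at infinity, $\zeta_p(1)/\zeta_p(4)$ for $p\nmid d_B$, and $p^{3e}(1+qp^{-3})$ for $p\mid d_B$. Thus
$$V=\frac{2160}{\pi^2\,\mathfrak m}.$$

### 7.2 The first moment

By Arakawa's formula (see [MN2, §5.1]), the $\tau_\kappa$-matrix coefficient of the quaternionic discrete series is $\cosh(\rho/2)^{-\kappa-2}$ times a unitary matrix. Here $\rho$ is the displacement of the base point of hyperbolic $4$-space. This coefficient is integrable for $\kappa>4$, and the formal degree in our measure is $d_\kappa=(\kappa^3-\kappa)/(16\pi^2)$.

Let $v$ be a unit vector of weight $\kappa/2$. Put
$$\varphi(g)=d_\kappa V^{-1}\epsilon(g_f)\overline{\langle\Pi_\infty(g_\infty)f_v,f_v\rangle}$$
on $U\times\bar G(\mathbb R)^\circ$, and $\varphi=0$ elsewhere. Discrete series occur in $L^2$ only cuspidally. So by Schur orthogonality,
$$\sum_{\gamma\in\bar G(\mathbb Q)}\varphi(g_1^{-1}\gamma g_2)=\sum_{F\in\mathcal B}\frac{\phi_F(g_1)\overline{\phi_F(g_2)}}{\langle\phi_F,\phi_F\rangle}.$$
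Take the Bessel period at $b\,a(y)$ in $g_1$, and its conjugate in $g_2$, with $y=\kappa/(8\pi|\xi|)$.

Let $v_p$ be the volume of $T_p\cap b_pU_pb_p^{-1}$. It equals $r_p$ for $p\mid d_B$, equals $p^{-c_p}L_p(1,\eta)$ for $p\mid\mathfrak c$, and equals $1$ otherwise. Put $I=C_TC_N\,\alpha_\infty\prod_pv_p$, with $\alpha_\infty$ as in (5). By Theorem B, (1) and (5), the spectral side is
$$\frac I4\cdot\frac{\zeta(2)\zeta(4)}{L^{(\mathfrak c)}(1,\eta)}\sum_{F\in\mathcal B}A(F,\chi).\tag{6}$$

*Terms in $P(\mathbb Q)$.* The integrals over $[N]$ kill the coset $N(\mathbb Q)a(t)b'$ unless $t\,b'^{-1}\xi b'=\xi$. Taking norms gives $t=\pm1$, and the support of $\varphi$ excludes $t=-1$. So only $N(\mathbb Q)T(\mathbb Q)$ contributes. Unfolding gives
$$\frac{I\,d_\kappa}{2V}.\tag{7}$$

*Other terms.* We have $H(wn(x))\le d_B$ for all adelic $x$. By the Bruhat decomposition, $H(\gamma g)H(g)\le d_B$ for $\gamma\notin P(\mathbb Q)$. Both $g_1$ and $g_2$ have height $y$. So every non-zero term has $e^\rho\ge y^2/d_B$, and hence $\cosh(\rho/2)\ge y/(2\sqrt{d_B})$.

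Moreover $\sum_\gamma\cosh(\rho/2)^{-8}\ll_By^3$, the sum being over the support of $\varphi$. Indeed, the summand is integrable and varies by bounded factors on unit balls, and a unit ball at height $y\ge1$ maps to the quotient with multiplicity $O_B(y^3)$. So these terms total
$$O_B\big(d_\kappa\,y^3\,(2\sqrt{d_B}/y)^{\kappa-6}\big).$$

Stirling's formula and $h_E\ll|d_E|$ give $I\gg_By^2\Delta^{-3}\kappa^{-1/2}$. The ratio of the error to (7) is therefore
$$\ll\kappa^{O(1)}(2\sqrt{d_B}/y)^\kappa\ll(C\Delta/\kappa)^\kappa.$$
Comparing (6) and (7) proves (i), because
$$\frac{2d_\kappa}{V\zeta(2)\zeta(4)}=\frac{\mathfrak m(\kappa^3-\kappa)}{32\pi^6}.$$

### 7.3 The endoscopic contribution

From now on, implied constants may depend on $B$, $E$, $\mathfrak c$ and $\varepsilon$.

If $\ell(\Pi)=2$, the transfer of $\Pi$ is $f\boxplus f'$, for newforms of weights $\kappa$ and $\kappa+2$ with trivial character. By §4 their levels divide $d_B$. By multiplicity one, the pair determines $F\in\mathcal B$.

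These newforms are not dihedral and are not twists of each other. So the $L$-functions in the following product have no exceptional zeros [HL, RW], and
$$L(1,\Pi,\mathrm{Ad})=L(1,f,\mathrm{Ad})\,L(1,f',\mathrm{Ad})\,L(1,f\times f')\gg\kappa^{-\varepsilon}.$$

We claim that, for each weight $k\in\{\kappa,\kappa+2\}$,
$$\sum_f|L(\tfrac12,f\times\chi)|\ll\kappa^{4/3+\varepsilon}.\tag{8}$$

Apply Petersson's formula with $n,n'\le\kappa^{1+\varepsilon}$. Moduli larger than $\kappa^{2\varepsilon}$ are negligible, since $|J_{k-1}(x)|\le(x/2)^{k-1}/(k-1)!$. For the other moduli use the trivial bound for Kloosterman sums and $J_{k-1}(x)\ll k^{-1/3}$. The harmonic weights are $\gg\kappa^{-1-\varepsilon}$, so
$$\sum_f\Big|\sum_{n\le\kappa^{1+\varepsilon}}a_n\lambda_f(n)\Big|^2\ll\kappa^{5/3+O(\varepsilon)}\sum_n|a_n|^2.\tag{9}$$

The gamma factor of $L(s,f\times\chi)$ is $\Gamma_{\mathbb C}(s+\frac12)\Gamma_{\mathbb C}(s+\kappa\mp\frac12)$, so its analytic conductor is $\asymp\kappa^2$. The approximate functional equation [IK, §5.2] gives
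$$|L(\tfrac12,f\times\chi)|\ll1+\kappa^\varepsilon\sum_rr^{-1/2}\Big|\sum_{n\le\kappa^{1+\varepsilon}}a_{r,n}\lambda_f(n)\Big|.$$
Here $r\le\kappa^{1+\varepsilon}$ runs over squares times products of powers of primes dividing $d_Bd_E\mathfrak c$, so $\sum_r r^{-1/2}\ll\kappa^\varepsilon$. The coefficients satisfy $a_{r,n}\ll n^{-1/2+\varepsilon}$. They depend on $f$ only through the arithmetic conductor, which takes $O(1)$ values.

There are $O(\kappa)$ forms $f$, so Cauchy's inequality and (9) give (8). Since the $\beta_p$ are bounded, the forms with $\ell(\Pi)=2$ contribute $O(\kappa^{8/3+\varepsilon})$ to (i). Hence
$$\sum_{F\in\mathcal B,\ \ell(\Pi)=1}A(F,\chi)\gg\kappa^3.\tag{10}$$

### 7.4 An individual bound

By §7.2, the region $H>\sqrt{d_B}$ modulo $P(\mathbb Q)$ injects into $[\bar G]$. On this region apply Parseval's formula on $[N]$, unfold the orbit of $\xi$, and apply Bessel's inequality on $[T]$. This gives
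$$\langle F,F\rangle\gg\int_{\substack{y\in\mathbb A^\times,\ y_\infty>0\\|y|>\sqrt{d_B}}}\ \int_{T(\mathbb A)\backslash PB^\times(\mathbb A)}\|F_\xi^\chi(a(y)b')\|^2\,db'\,\frac{d^\times y}{|y|^3}.\tag{11}$$

Let $p\nmid d_B\mathfrak c$ be inert in $E$. Put $h_p(l,j)=a(p^{l+j})\,\mathrm{diag}(p^j,1)\in G(\mathbb Q_p)$, where the diagonal matrix lies in $B_p^\times$. Sugano's formula ([Su]; see [CMS, §2.3]) gives
$$F^\chi_\xi(b\,h_p(l,j)\,a(y_\infty))=p^{-3l/2-2j}\,s_{l,j}\,F^\chi_\xi(b\,a(y_\infty)),$$
$$s_{1,0}=e_1,\qquad s_{2,0}=e_1^2-e_2+O(1/p),\qquad s_{0,1}=e_2-1+O(1/p).$$
Here $e_1,e_2$ are the first two elementary symmetric functions of the Satake parameter. Thus $s_{0,1}+s_{2,0}-s_{1,0}^2=-1+O(1/p)$. For large $p$, one of the three values therefore has modulus $\gg1$.

The double cosets of the elements $b\,h_p(l,j)$ give disjoint pieces of (11), each of finite-adelic measure $\gg p^{3l+4j}$. If $p\le\delta\sqrt\kappa$ for a small fixed $\delta>0$, each of the three pieces contains the range $8\pi|\xi|y_\infty\ge\kappa/2$. On that range Theorem A gives
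$$\int\frac{\|F^\chi_\xi(b\,a(y_\infty))\|^2}{\langle F,F\rangle}\,\frac{dy_\infty}{y_\infty^4}\asymp\frac{A(F,\chi)}{(\kappa+1)!}\int_{\kappa/2}^\infty Y^{\kappa-2}e^{-Y}dY\asymp\frac{A(F,\chi)}{\kappa^3}.$$
Summing over the inert primes $p\le\delta\sqrt\kappa$ yields
$$0\le A(F,\chi)\ll\kappa^{5/2}\log\kappa.$$

With (10), this shows that $A(F,\chi)>0$ for $\gg\kappa^{1/2}/\log\kappa$ forms with $\ell(\Pi)=1$. For these forms $F^\chi_\xi\neq0$ by Theorem A, and $L(\frac12,\Pi\times\chi)>0$ because $L(1,\Pi,\mathrm{Ad})>0$. Arakawa lifts have $\ell(\Pi)=2$ by [MN, Proposition 2.9]. This proves (ii). ∎
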